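\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\one}{\mathbf{1}_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{Kleitman's theorem with the number of distances\\ in place of the diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Denote by $A(\mathcal{H}_n,t)$ the maximum size of a binary code of length $n$ with at most $t$ distinct Hamming distances. We prove that
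\[
A(\mathcal{H}_n,t)=\binom nt+\binom n{t-2}+\binom n{t-4}+\cdots
\]
whenever $n$ exceeds an absolute constant and $\sqrt n\le t\le n/2-1$. No assumption is made on the distances. Since the problem is trivial for larger $t$, this determines $A(\mathcal{H}_n,t)$ for all but fewer than $\sqrt n$ of the $n$ values of $t$. The special case of the distances $2,4,\dots,2t$ is Kleitman's isodiametric inequality. We show that this distance set is the only extremal one, and we prove an asymptotically sharp stability theorem.

The main new tool is a rank inequality, obtained by applying the polynomial method to the neighbours of the codewords. It saves a factor of $n$ over the usual dimension count.
\end{abstract}

\section{Introduction}\label{sec:intro}

How large can a subset of the hypercube be if it determines few distances? Write $\cH_n\eqdef\{-1,1\}^n$ for the cube with the Hamming distance, and call its subsets \emph{codes}. The \emph{distance set} of a code $X$ is $D(X)\eqdef\{\dist(x,y)\colon x,y\in X,\ x\ne y\}$. Let $f_D(n)$ be the maximum size of a code with $D(X)\subseteq D$, and let $A(\cH_n,t)$ be the maximum size of a code with $|D(X)|\le t$. Throughout the paper,
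\[
V(j)\eqdef\sum_{i=0}^j\binom ni,\qquad
K(j)\eqdef\sum_{i=0}^j\binom{n-1}i=\binom nj+\binom n{j-2}+\cdots,\qquad
D_t\eqdef\{2,4,\dots,2t\}.
\]

Two classical theorems frame the problem. Kleitman \cite{Kle} proved in 1966 that, for $n\ge 2t+2$, a subset of $\cH_{n-1}$ of diameter at most $2t$ has at most $K(t)$ elements. After a parity check bit is appended, his theorem reads $f_{D_t}(n)=K(t)$. Equality is attained by the \emph{parity balls}
\[
\bigl\{x\in\cH_n\colon \dist(x,c)\le t,\ \dist(x,c)\equiv t \pmod 2\bigr\},\qquad c\in\cH_n.
\]
Delsarte \cite{Del} proved in 1973 that a code with any $t$ distances has at most $V(t)$ words. Hence
\begin{equation}\label{eq:classical}
K(t)\le A(\cH_n,t)\le V(t)=K(t)+K(t-1).
\end{equation}
The upper bound is attained by Hadamard codes for $t=1$, by the dual Golay code for $(n,t)=(23,3)$, and by the even weight code for $n=2t+1$. Only the range $n\ge 2t+2$ is of interest, because $A(\cH_n,t)=2^{n-1}$ for $\lfloor n/2\rfloor\le t<n$. Indeed, the even weight code has $\lfloor n/2\rfloor$ distances, and a code missing some distance is an independent set in a regular graph.

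\subsection{The maximum size of binary \texorpdfstring{$t$}{t}-codes}

It is believed that the lower bound in \eqref{eq:classical} is usually the truth. For fixed $t$, this belief is recorded in \cite{DGLOZ,DHY} as follows.

\begin{conjecture}[Folklore]\label{conj}
If $t\ge2$ and $n$ is large in terms of $t$, then $A(\cH_n,t)=K(t)$.
\end{conjecture}

Barg and Musin \cite{BM} and Musin and Nozaki \cite{MN} verified the formula for $t\le4$ in finite ranges of $n$, using linear programming and the harmonic bound of Nozaki and Shinohara \cite{NS}. Barg, Glazyrin, Kao, Lai, Tseng, and Yu \cite{BGKLTY} proved it for $t=2$ and $n\ge6$. Recently, Djaljapayan, Huang, and Yu \cite{DHY} proved it for $t=3$ and $n\ge24$.

The results for general $t$ restrict the distances. Dong, Gao, Liu, Ouyang, and Zhou \cite{DGLOZ}, whose paper is our starting point, showed that $f_D(n)\le\bigl(\frac t{t+1}+o(1)\bigr)\binom nt$ for each fixed $t$-set $D\ne D_t$. Zhao and Ge \cite{ZG} gave a spectral proof that $f_D(n)\le K(t)$ for each fixed $t$-set $D$ and large $n$. The same inequality is proved in \cite{DHY} when $n\ge4t$ and the average of $D$ exceeds $n/2+1$.

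The gap in \eqref{eq:classical} widens as $t$ grows. The ratio of the two bounds tends to $1$ for fixed $t$, but it tends to $1/(1-\tau)$ when $t/n\to\tau\in(0,1/2]$. To our knowledge, not even the asymptotics of $A(\cH_n,t)$ were known for any $\tau\in(0,1/2)$. Our main result gives the exact value as soon as $t\ge\sqrt n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, whenever $n\ge n_0$ and $\sqrt n\le t\le n/2-1$,
\[
A(\cH_n,t)=\binom nt+\binom n{t-2}+\binom n{t-4}+\cdots.
\]
Every extremal code has distance set $D_t$. If $n\ge2t+3$, then every extremal code is a parity ball.
\end{theorem}

In this range, Kleitman's bound therefore depends only on how many distances are allowed. Read in the other direction, Theorem~\ref{thm:main} solves the distinct distances problem in the cube for all large sets. For large $n$ and $n^{\sqrt n}<m\le2^{n-1}$, the least number of distances determined by $m$ points of $\cH_n$ is the smaller of $\lfloor n/2\rfloor$ and $\min\{t\colon K(t)\ge m\}$.

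Theorem~\ref{thm:main} does not cover fixed $t$, so it does not prove Conjecture~\ref{conj}. The values of $t$ that it leaves out are ones for which \eqref{eq:classical} is already asymptotically tight. Combining the two results, we obtain
\[
A(\cH_n,t)=\bigl(1+O(n^{-1/2})\bigr)K(t)\qquad\text{uniformly for all }1\le t\le n/2-1.
\]

We also prove a stability theorem. Note that $K(t)=K(t-1)+\binom{n-1}t$. Unless the distance set is exactly $D_t$, almost all of the second term is lost.

\begin{theorem}\label{thm:stab}
For every $\veps>0$ there is a constant $C$ with the following property. If $C\sqrt n\le t\le n/2-1$, and $X\subseteq\cH_n$ satisfies $|D(X)|\le t$ and $D(X)\ne D_t$, then
\[
|X|\le K(t-1)+\veps\binom{n-1}t.
\]
\end{theorem}

The parity ball of radius $t-1$ shows that this is sharp up to the $\veps$-term.

\subsection{Distance sets with gaps}

A \emph{run} of a finite set $E$ of integers is a maximal subset of $E$ consisting of consecutive integers. To a set $D$ of positive even integers we associate $E\eqdef\{0\}\cup\{d/2\colon d\in D\}$. The sets $D_t$ are the only ones for which $E$ is a single run. The next theorem holds for every $n$. It says that each further run lowers the degree in Delsarte's bound by one, at the cost of an error term.

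\begin{theorem}\label{thm:runs}
Let $D$ be a set of $s$ positive even integers whose associated set $E$ has at least $r+1$ runs, where $r\ge1$. Then
\[
\Bigl(1-\frac2n\Bigr)f_D(n)\le V(s-r)+\frac{V(s+r+1)}n.
\]
\end{theorem}

The usual polynomial method writes the identity matrix on $X$ as a polynomial in the distance, and bounds its rank in terms of the degree. We evaluate a polynomial on the $n|X|$ \emph{neighbours} of the codewords instead. If its second difference vanishes at the nonzero distances of $X$, then the resulting matrix is, up to a small correction in rank, a direct sum of $n$ copies of one matrix on $X$. That matrix has rank about $n$ times smaller than the dimension count on the neighbours. A positivity argument shows that there are enough such matrices to cancel the top $r$ degrees of the identity.

The case $r=1$ of Theorem~\ref{thm:runs} gives Theorem~\ref{thm:main} for $t\le n/10$. For $t$ near $n/2$ we need to lower the degree by as much as order $\sqrt n$, and $E$ may have too few runs for that. In this situation $X$ has a small neighbourhood, and isoperimetry shows that piecewise polynomial functions of the distance give matrices of small rank. An inertia argument then recovers the exact bound.

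The inertia step (Lemma~\ref{lem:sign}) is a form of the sign computation in the algebraic proof of Kleitman's theorem by Huang, Klurman, and Pohoata \cite{HKP}; see also \cite[Section 5.2]{DGLOZ} and \cite{ZG}. Attaching several vectors to each codeword is also the idea behind OpenAI's recent ``moving subspace'' bounds for codes of given minimum distance (see the exposition \cite{Barg}), which influenced our approach. Those bounds use positive definiteness, whereas ours use rank.

\paragraph{Paper organization.} Section~\ref{sec:runs} contains the proof of Theorem~\ref{thm:runs}. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:stab} from it and from a statement about linearly many distances, which is proved in Section~\ref{sec:linear}. Section~\ref{sec:remarks} poses two questions.

\section{Proof of Theorem~\ref{thm:runs}}\label{sec:runs}

We work with the \emph{half-distance}
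\[
\rho(x,y)\eqdef\frac{\dist(x,y)}2=\frac14\Bigl(n-\sum_{i=1}^nx_iy_i\Bigr).
\]
Let $E$ be a finite set of non-negative integers with $0\in E$. We call $X$ an \emph{$E$-code} if $\rho(x,y)\in E$ for all $x,y\in X$. For a function $g$, denote by $g[X]$ the matrix $\bigl(g(\rho(x,y))\bigr)_{x,y\in X}$. In particular $\one[X]=I$, where $\one$ is the indicator function of $\{0\}$. We write $\nabla g(z)\eqdef g(z)-g(z-1)$.

The polynomials of degree at most $k$ in $x_1,\dots,x_n$ span a space of functions on $\cH_n$ of dimension $V(k)$. Looking at columns, we see that
\begin{equation}\label{eq:rank}
\rank h[\cH_n]\le V(k)\qquad\text{for every polynomial $h$ of degree at most $k$}.
\end{equation}
The same bound holds for every submatrix of $h[\cH_n]$.

We need two lemmas. The first improves \eqref{eq:rank} for special polynomials, and the second supplies such polynomials.

\begin{lemma}\label{lem:neighbour}
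Let $X$ be an $E$-code, and let $g$ be a polynomial of degree at most $k$ such that $\nabla g$ vanishes on $E\setminus\{0\}$. Then
\[
n\cdot\rank g[X]\le V(k+1)+2|X|.
\]
\end{lemma}

\begin{lemma}\label{lem:split}
Suppose that $|E|=s+1$ and $E$ has at least $r+1$ runs, where $r\ge1$. Then there are polynomials $g$ and $h$ with $\deg g\le s+r$ and $\deg h\le s-r$ such that $\nabla g$ vanishes on $E\setminus\{0\}$ and $g+h=\one$ on $E$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:runs} assuming Lemmas~\ref{lem:neighbour} and~\ref{lem:split}]
Let $X$ be an $E$-code, and take $g$ and $h$ from Lemma~\ref{lem:split}. Then $I=h[X]+g[X]$. By \eqref{eq:rank} and Lemma~\ref{lem:neighbour},
\[
|X|\le\rank h[X]+\rank g[X]\le V(s-r)+\frac{V(s+r+1)+2|X|}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:neighbour}]
Choose a polynomial $\beta$ of degree at most $k+1$ with $\beta(z+1)-\beta(z)=g(z)$. Write $x^i$ for the word obtained from $x$ by changing its $i$-th coordinate. Define a matrix $B$, with rows and columns indexed by $X\times[n]$, by
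\[
B_{(x,i),(y,j)}\eqdef\beta\bigl(\rho(x^i,y^j)\bigr).
\]
Up to repeated rows and columns, $B$ is a submatrix of $\beta[\cH_n]$. So $\rank B\le V(k+1)$.

Fix $x,y\in X$, and put $u\eqdef\rho(x,y)$ and $\sigma_i\eqdef x_iy_i$. Then $\rho(x^i,y^i)=u$, while for $i\ne j$,
\[
\rho(x^i,y^j)=u+\frac{\sigma_i+\sigma_j}2\in\{u-1,u,u+1\}.
\]
We always have $\beta(u+1)=\beta(u)+g(u)$. The value $u-1$ occurs only if $x\ne y$. In that case $g(u-1)=g(u)$ by hypothesis, so $\beta(u-1)=\beta(u)-g(u)$. Hence, for all $i$ and $j$,
\begin{equation}\label{eq:B}
B_{(x,i),(y,j)}=\beta(u)+\frac{\sigma_i+\sigma_j}2\,g(u)-\mathbf 1_{i=j}\,\sigma_i\,g(u).
\end{equation}

Let $R$ be the matrix with entries $R_{(x,i),(y,j)}\eqdef\frac12\bigl(\beta(u)+\sigma_ig(u)\bigr)$. These do not depend on $j$, so $\rank R\le|X|$. By \eqref{eq:B}, the matrix $R+R^{\mathsf T}-B$ is block diagonal, and its $i$-th block is
\[
\bigl(x_i\,g(\rho(x,y))\,y_i\bigr)_{x,y\in X}.
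\]
Each block arises from $g[X]$ by changing the signs of some rows and columns. Therefore
\[
n\cdot\rank g[X]=\rank(R+R^{\mathsf T}-B)\le 2|X|+V(k+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Note that $s\ge r$. Put $F(z)\eqdef\prod_{u\in E\setminus\{0\}}(z-u)$ and $P(z)\eqdef zF(z)$. Let $\mathcal G$ be the space of real polynomials $g$ such that $g(0)=0$ and $\nabla g=Fq$ for some $q$ of degree less than $r$. It has dimension $r$, and its members have degree at most $s+r$. Let $\mathcal P$ be the space of real polynomials of degree at most $s-r$. Since $\dim\mathcal G+\dim\mathcal P=s+1=|E|$, it suffices to prove that the map
\[
\mathcal G\oplus\mathcal P\to\R^E,\qquad(g,h)\mapsto(g+h)|_E
\]
is injective.

Suppose that $g+h$ vanishes on $E$. Then $g+h=Pp$ with $\deg p\le r-1$. Applying $\nabla$ at a point $u\in E\setminus\{0\}$ gives
\[
\nabla h(u)=-P(u-1)\,p(u-1).
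\]
The polynomial $\nabla h(z)\,p(z-1)$ has degree at most $s-2$. Expressing its coefficient of $z^{s-1}$ by Lagrange interpolation at the $s$ roots of $F$, we get
\begin{equation}\label{eq:squares}
0=\sum_{u\in E\setminus\{0\}}\frac{\nabla h(u)\,p(u-1)}{F'(u)}=\sum_{u\in E\setminus\{0\}}w_u\,p(u-1)^2,
\end{equation}
where
\[
w_u\eqdef-\frac{P(u-1)}{F'(u)}=u\prod_{v\in E\setminus\{u\}}\Bigl(1-\frac1{u-v}\Bigr).
\]
(The same weights appear in the classical inductive proof of the hook length formula.) As $u-v$ is a nonzero integer, every factor is non-negative, and a factor vanishes only when $v=u-1$. Thus $w_u\ge0$, with strict inequality if $u$ is the first element of a run. There are at least $r$ such $u\ne0$, so \eqref{eq:squares} gives $r$ distinct roots of $p$. Hence $p=0$.

It follows that $Fq=\nabla g=-\nabla h$ has degree less than $s$, which forces $q=0$. So $g=0$, and then $h=0$.
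\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:stab}}\label{sec:main}

\subsection{The distance set \texorpdfstring{$D_t$}{Dt}}

For an integer $a\ge0$, let $F_a(z)\eqdef\prod_{j=1}^a(1-z/j)$. This polynomial agrees with $\one$ on $\{0,1,\dots,a\}$. As noted in the introduction, the following lemma goes back to \cite{HKP}. We need it for codes that may have odd distances, so we include a proof.

\begin{lemma}\label{lem:sign}
Let $n\ge2a+2$, and let $X\subseteq\cH_n$ be arbitrary. If $F_a[X]$ is positive definite on a subspace $U\subseteq\R^X$, then $\dim U\le K(a)$. Consequently,
\[
|X|\le K(a)+\rank\bigl(F_a[X]-I\bigr).
\]
\end{lemma}

\begin{proof}
We have $F_a(z)=[\xi^a](1-\xi)^{z-1}$. Write this coefficient as a residue at $0$ and substitute $\xi=4w(1-w)$, so that $1-\xi=(1-2w)^2$. For $d=\dist(x,y)$ this gives
\[
F_a(d/2)=4^{-a}\,[w^a]\,\frac{(1-2w)^{d-1}}{(1-w)^{a+1}}.
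\]
With the notation $x_S\eqdef\prod_{i\in S}x_i$, we also have
\[
(1-2w)^d=\prod_{i=1}^n(1-w+wx_iy_i)=\sum_{S\subseteq[n]}w^{|S|}(1-w)^{n-|S|}x_Sy_S.
\]
Hence $F_a(\rho(x,y))=\sum_{|S|\le a}c_{|S|}\,x_Sy_S$, where
\[
4^ac_k=[w^{a-k}]\,\frac{(1-w)^{n-k-a-1}}{1-2w}=\sum_{i=0}^{a-k}(-1)^i\binom{n-2a-2+i}i.
\]
The last equality uses $\frac1{1-2w}=\sum_{j\ge0}w^j(1-w)^{-j-1}$. Since $n\ge2a+2$, the binomial coefficients in the sum are non-decreasing in $i$. Pairing consecutive terms shows that $c_k\le0$ when $a-k$ is odd. So at most $K(a)$ sets $S$ have $c_{|S|}>0$.

If $\dim U>K(a)$, then some nonzero $v\in U$ is orthogonal to $(x_S)_{x\in X}$ for all these sets $S$. This gives $v^{\mathsf T}F_a[X]\,v\le0$, a contradiction. For the last assertion, take $U=\ker(F_a[X]-I)$.
\end{proof}

If $D(X)=D_t$ and $n\ge2t+2$, then $F_t[X]=I$, and we recover Kleitman's bound $|X|\le K(t)$. For the case of equality we quote a theorem of Frankl.

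\begin{theorem}[\cite{Fra}]\label{thm:frankl}
Let $m\ge2t+2$. A subset of $\cH_m$ with diameter at most $2t$ and size $\sum_{i=0}^t\binom mi$ is a Hamming ball of radius $t$.
\end{theorem}

\subsection{All other distance sets}

We use one estimate for small $t/n$ and another when $t$ is linear in $n$. The two \emph{parity classes} $X_+$ and $X_-$ of a code $X$ are defined by the sign of $\prod_ix_i$. Distances within a class are even, and distances between the classes are odd.

\begin{lemma}\label{lem:small}
Let $5\le t\le n/10$. If $|D(X)|\le t$ and $D(X)\ne D_t$, then
\[
|X|\le\frac{2t}{n-2t+1}\binom nt\qquad\text{or}\qquad\Bigl(1-\frac2n\Bigr)|X|\le\Bigl(\frac t{n-2t+1}+\frac n{(t+1)(t+2)}\Bigr)\binom nt.
\]
\end{lemma}

\begin{proof}
Comparison with a geometric series gives $V(j)\le\frac{n-j+1}{n-2j+1}\binom nj$ for $j\le n/2$. Taking $j=t$ and $j=t+2$, we find that $V(t-1)\le\frac t{n-2t+1}\binom nt$ and
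\[
\frac{V(t+2)}n\le\frac{(n-t)(n-t-1)^2}{n(n-2t-3)(t+1)(t+2)}\binom nt\le\frac n{(t+1)(t+2)}\binom nt.
\]
In the last step we used $(n-t)^3\le n^2(n-2.7t)\le n^2(n-2t-3)$.

If $X$ has at most $t-1$ even distances, then Delsarte's bound applied to each parity class gives $|X|\le2V(t-1)$, as observed in \cite{DHY}. This is the first alternative. Otherwise $D(X)$ consists of $t$ even numbers. Since $D(X)\ne D_t$, the associated set $E$ has at least two runs, and Theorem~\ref{thm:runs} with $r=1$ gives the second alternative.
\end{proof}

\begin{theorem}\label{thm:linear}
Fix $\eta>0$, let $n$ be sufficiently large in terms of $\eta$, and let $\eta n\le t\le n/2-1$. If $|D(X)|\le t$ and $D(X)\ne D_t$, then
\[
|X|\le K(t-1)+O_\eta\Bigl(\frac{\log n}{\sqrt n}\Bigr)\binom{n-1}t.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:linear}]
Parity balls give the lower bound, and we have seen that $|X|\le K(t)$ when $D(X)=D_t$. Suppose that $|D(X)|\le t$ and $D(X)\ne D_t$. We show that $|X|<K(t)$.

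For $t\ge n/10$, this follows from Theorem~\ref{thm:linear}, since $K(t)=K(t-1)+\binom{n-1}t$. So let $10t\le n\le t^2$, and apply Lemma~\ref{lem:small}. Its first alternative gives $|X|\le\frac14\binom nt$. Its second alternative gives $|X|<\binom nt\le K(t)$, provided that
\[
\varphi(n)\eqdef\frac2n+\frac t{n-2t+1}+\frac n{(t+1)(t+2)}<1.
\]
The function $\varphi$ is convex on $[10t,t^2]$, and at the endpoints
\[
\varphi(10t)=\frac18+O(t^{-1}),\qquad\varphi(t^2)=1-\frac2t+O(t^{-2}).
\]
Both values are less than $1$, because $t\ge\sqrt{n_0}$ is large.

Finally, let $X$ be extremal and $n\ge2t+3$. We now know that $D(X)=D_t$, so deleting the last coordinate is injective on $X$. By Theorem~\ref{thm:frankl}, the image is a ball of radius $t$ in $\cH_{n-1}$. Extend its centre to a word $c\in\cH_n$ such that $\dist(x,c)\equiv t\pmod2$ for one, and hence every, $x\in X$. These distances are at most $t+1$, and so at most $t$. Thus $X$ lies in a parity ball, and it has the same size as that ball.
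\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} assuming Theorem~\ref{thm:linear}]
Choose $\eta\le1/10$ small in terms of $\veps$, and then $C$ large in terms of $\eta$ and $\veps$. Note that $n\ge4C^2$. If $t\le\eta n$, then Lemma~\ref{lem:small} gives $|X|=O(\eta+C^{-2})\binom nt$ with an absolute implied constant, and this is at most $\veps\binom{n-1}t$. If $t\ge\eta n$, then Theorem~\ref{thm:linear} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

\subsection{Distance sets with few runs}

Theorem~\ref{thm:runs} is strong when $E$ has many runs. When it has few, we use a second source of matrices of small rank. Say that a function $g\colon E\to\R$ has \emph{piecewise degree less than $\ell$} if, on each run of $E$, it agrees with some polynomial of degree less than $\ell$. This places no condition on a run with at most $\ell$ elements.

We shall use the edge-isoperimetric inequality for the cube (see \cite{Hart}): every non-empty $Z\subseteq\cH_n$ spans at most $\frac12|Z|\log_2|Z|$ edges.

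\begin{lemma}\label{lem:piecewise}
Let $X$ be an $E$-code, where $|E|=s+1$ and $E$ has at most $r$ runs. If $g\colon E\to\R$ has piecewise degree less than $\ell$, where $\ell\ge1$, then
\[
\rank g[X]\le\frac{\ell\log_2(n+1)}n\,V(s+2r).
\]
\end{lemma}

\begin{proof}
For $Y\subseteq\cH_n$, let $\Gamma(Y)\eqdef\{y^i\colon y\in Y,\ i\in[n]\}$. The half-distances in $\Gamma(X)$ belong to $E+\{-1,0,1\}$, which has at most $s+2r$ positive elements. By Delsarte's bound,
\begin{equation}\label{eq:nbhd}
|\Gamma(X)|\le V(s+2r).
\end{equation}

Join two words of $X$ if they are at distance $2$, and let $Q$ be a connected component of this graph. Fix $y\in X$. When $x$ moves along an edge of $Q$, the number $\rho(x,y)$ stays in $E$ and changes by at most $1$. So it stays in a single run. Hence $x\mapsto g(\rho(x,y))$ agrees on $Q$ with a polynomial in $x_1,\dots,x_n$ of degree less than $\ell$. It follows that the rows of $g[X]$ indexed by $Q$ have rank at most
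\[
m_Q\eqdef\min\{|Q|,V(\ell-1)\}.
\]

Choose $Q'\subseteq Q$ of size $m_Q$, and put $Z\eqdef Q'\cup\Gamma(Q')$. The words of $Q'$ have the same parity, so $Z$ spans at least $nm_Q$ edges of the cube. Since the cube is regular, $|\Gamma(Q')|\ge|Q'|$, and so $|Z|\le2|\Gamma(Q)|$. Also, $|Z|\le(n+1)V(\ell-1)\le(n+1)^\ell$. The edge-isoperimetric inequality now gives
\[
n\,m_Q\le\tfrac12|Z|\log_2|Z|\le|\Gamma(Q)|\cdot\ell\log_2(n+1).
\]
Words in different components have no common neighbour, so the sets $\Gamma(Q)$ are disjoint. Summing over $Q$ and using \eqref{eq:nbhd} completes the proof.
\end{proof}

\subsection{Estimates for binomial sums}

For the rest of this section, $\eta n\le t\le n/2-1$ and $n$ is large. Implied constants may depend on $\eta$ only. Set
\[
W\eqdef V(t-1),\qquad\delta\eqdef\frac{\binom nt}{V(t)},\qquad r\eqdef\Bigl\lceil\frac2\delta\Bigr\rceil+1.
\]
The number $r$ is the scale on which $V$ changes by a constant factor near $t$.

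\begin{claim}\label{cl:binom}
We have $r\le8\sqrt n$, and the following hold.
\begin{enumerate}
\item[(i)] $V(t+2r)=O(W)$, $V(r)=O(W/n)$, and $W\le4\sqrt n\binom{n-1}t$.
\item[(ii)] $V(t-r)\le W/7$ and $K(t-1)\ge W/2$.
\item[(iii)] $K(t-\ell)\le K(t-1)-\dfrac{\ell-1}{16\sqrt n}\,W$ for $1\le\ell\le r$.
\end{enumerate}
\end{claim}

\begin{poc}
For $j\le n$, each term of $V(j)/\binom nj=\sum_{k\ge0}\binom n{j-k}/\binom nj$ is non-decreasing in $j$. So the ratio $V(j-1)/V(j)=1-\binom nj/V(j)$ is non-decreasing in $j$, and it equals $1-\delta$ at $j=t$. In particular,
\[
\delta\ge2^{-n}\binom n{\lfloor n/2\rfloor}\ge\frac1{2\sqrt n},
\]
and so $r\le4/\delta\le8\sqrt n$. We also note that $2\le\delta(r-1)\le3$, and that $\binom ni\le2\binom{n-1}i$ for $i\le t$.

Next, $(1-\delta)^{-1}\le1+\binom nt/\binom n{t-1}=(n+1)/t\le2/\eta$, so $\delta$ is bounded away from $1$. Hence
\[
V(t+2r)\le(1-\delta)^{-2r-1}\,W\le(1-\delta)^{-9/\delta}\,W=O(W).
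\]
The rest of (i) follows from $V(r)\le(n+1)^{8\sqrt n}$ and $2^{t-1}\le W\le\binom nt/\delta$.

For $1\le\ell\le r$, monotonicity of the ratios gives $V(t-\ell)\le e^{-\delta(\ell-1)}W$. Taking $\ell=r$ yields $V(t-r)\le e^{-2}W\le W/7$. Moreover, $W=K(t-1)+K(t-2)\le2K(t-1)$. This proves (ii).

Finally, $1-e^{-z}\ge z/4$ for $0\le z\le3$, so
\[
K(t-1)-K(t-\ell)\ge\frac{W-V(t-\ell)}2\ge\frac{\delta(\ell-1)}8\,W\ge\frac{\ell-1}{16\sqrt n}\,W.\qedhere
\]
\end{poc}

\subsection{Completing the proof}

Let $X$ be as in Theorem~\ref{thm:linear}. Let $E$ consist of $0$ and the halves of the even members of $D(X)$, and put $s\eqdef|E|-1\le t$. Both parity classes $X_\pm$ are $E$-codes, and $X$ has at most $t-s$ odd distances. By Claim~\ref{cl:binom}(i), it suffices to prove that
\begin{equation}\label{eq:goal}
|X|\le K(t-1)+O\Bigl(\frac{\log n}n\Bigr)W.
\end{equation}
In the first two of the three cases below, we show that
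\begin{equation}\label{eq:easy}
|X_\pm|\le V(t-r)+o(W).
\end{equation}
By Claim~\ref{cl:binom}(ii), this gives $|X|\le\bigl(\frac27+o(1)\bigr)W<K(t-1)$, which implies \eqref{eq:goal}.

\medskip
\noindent\textbf{Case 1.} Either $s\le t-r$, or $E$ has more than $r$ runs.
\smallskip

If $s\le t-r$, then \eqref{eq:easy} follows from Delsarte's bound. If $E$ has more than $r$ runs, then Theorem~\ref{thm:runs} and Claim~\ref{cl:binom}(i) give $|X_\pm|\le V(t-r)+O(W/n)$.

\medskip
From now on we assume that $s>t-r$ and that $E$ has at most $r$ runs. By Lemma~\ref{lem:piecewise} and Claim~\ref{cl:binom}(i),
\begin{equation}\label{eq:piecewise}
\rank g[X_\pm]=O\Bigl(\frac{\ell\log n}n\Bigr)W\qquad\text{whenever $g$ has piecewise degree less than $\ell$}.
\end{equation}
Let $\{0,1,\dots,a\}$ be the first run of $E$. We call the other runs the \emph{later} runs.

\medskip
\noindent\textbf{Case 2.} Some later run has at least $r$ elements.
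\smallskip

We find a polynomial $h$ of degree at most $s-r$ such that $\one-h$ has piecewise degree less than $r$. If $a<r$, then $h=0$ works. Suppose that $a\ge r$, and let
\[
E^*\eqdef\{u\in E\colon u-1,\dots,u-r\in E\}.
\]
Two runs have at least $r$ elements, and $E^*$ omits the first $r$ elements of each. Hence $|E^*|\le s+1-2r$. By interpolation, some polynomial $q$ of degree at most $s-2r$ agrees with $\nabla^r\one$ on $E^*$. Choose $h$ of degree at most $s-r$ with $\nabla^rh=q$. Then all $r$-th differences of $\one-h$ within a run vanish, as required.

Now $I=h[X_\pm]+(\one-h)[X_\pm]$. From \eqref{eq:rank}, \eqref{eq:piecewise}, and $r\le8\sqrt n$, we obtain
\[
|X_\pm|\le V(t-r)+O\Bigl(\frac{\log n}{\sqrt n}\Bigr)W,
\]
which proves \eqref{eq:easy}.

\medskip
\noindent\textbf{Case 3.} Every later run has fewer than $r$ elements.
\smallskip

Let $\ell$ be the largest size of a later run, with $\ell\eqdef1$ if there is none. Then $1\le\ell\le r$, and we claim that $a\le t-\ell$. If there is a later run, then $a+\ell\le s\le t$. If there is none, then $a=s$, and $s=t$ is excluded because $D(X)\ne D_t$.

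Split the matrix $F_a[X]-I$ into four blocks according to the parity classes. The function $F_a-\one$ vanishes on the first run, and every later run has at most $\ell$ elements. So it has piecewise degree less than $\ell$, and \eqref{eq:piecewise} applies to the two diagonal blocks.

On $X_+\times X_-$, the half-distance takes at most $t-s<r$ values. On these values $F_a$ agrees with a polynomial of degree less than $r$. By \eqref{eq:rank} and Claim~\ref{cl:binom}(i), each off-diagonal block has rank at most $V(r)=O(W/n)$. Altogether,
\[
\rank\bigl(F_a[X]-I\bigr)\le C_\eta\,\frac{\ell\log n}n\,W
\]
for a constant $C_\eta$. Lemma~\ref{lem:sign} and Claim~\ref{cl:binom}(iii) now yield
\begin{align*}
|X|&\le K(t-\ell)+C_\eta\frac{\ell\log n}n\,W\\
&\le K(t-1)+C_\eta\frac{\log n}n\,W-(\ell-1)\Bigl(\frac1{16\sqrt n}-C_\eta\frac{\log n}n\Bigr)W.
\end{align*}
The last bracket is positive for large $n$, so \eqref{eq:goal} holds. This completes the proof of Theorem~\ref{thm:linear}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:stab}.\qed

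\section{Concluding remarks}\label{sec:remarks}

The threshold $\sqrt n$ comes from Theorem~\ref{thm:runs} with $r=1$. Passing to the neighbours gains a factor of $n$, but it raises the degree by two, which costs a factor of about $(n/t)^2$. Some lower bound on $t$ is necessary in view of the Hadamard codes. For $t\ge2$ and $n\ge2t+2$, however, the dual Golay code is the only code known to us that beats the parity ball. This suggests a common strengthening of Conjecture~\ref{conj} and the formula in Theorem~\ref{thm:main}.

\begin{question}
Is $A(\cH_n,t)=K(t)$ for all $t\ge2$ and $n\ge2t+2$, except when $(n,t)=(23,3)$?
\end{question}

One can also ask whether the diameter may be replaced by the number of distances in other isodiametric theorems. For uniform families, a positive answer would strengthen the Ahlswede--Khachatrian complete intersection theorem.

\begin{question}
Fix $0<\tau<\kappa\le1/2$, and let $t=\lfloor\tau n\rfloor$ and $k=\lfloor\kappa n\rfloor$ with $n$ large. Among the families of $k$-subsets of $[n]$ with at most $t$ distinct intersection sizes, is the maximum size attained by a $(k-t)$-intersecting family?
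\end{question}

\end{document}
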